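# A short proof of the Mandel–Montefusco–Pellacci theorem on radial solutions of nonlinear Helmholtz equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandel, Montefusco and Pellacci proved that $-\Delta U=g(U)$ in $\mathbb R^N$, with $g'(0)>0$, has a continuum of oscillating radial solutions, and that for $N\ge2$ these decay exactly like $|x|^{(1-N)/2}$. We give a short, self-contained proof. Convergence to zero and both sharp bounds follow from one exact dissipation identity, without any information on zeros or extrema.

## 1. The theorem

Let $N\ge1$ and $\sigma\in(0,1)$. Throughout we assume that

$$
g\in C^{1,\sigma}_{\rm loc}(\mathbb R)\ \text{ is odd},\qquad g'(0)>0,\qquad g>0\ \text{ on }(0,\alpha_0),
$$

where $\alpha_0\in(0,\infty]$. We write $G(z)=\int_0^z g$. In [MMP] it is also assumed that $g<0$ beyond $\alpha_0$. As the authors note, this is not needed.

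**Theorem.** *For each $|\alpha|<\alpha_0$, the equation $-\Delta U=g(U)$ has a radial solution $U_\alpha(x)=u_\alpha(|x|)$ in $C^2(\mathbb R^N)$ with the following properties.*

**(a)** *$u_\alpha(0)=\alpha$, $\ \|u_\alpha\|_\infty=|\alpha|$ and $\|u_\alpha'\|_\infty\le\sqrt{2G(\alpha)}$.*

**(b)** *$u_\alpha$ has an unbounded sequence of zeros. If $N=1$, then $U_\alpha$ is periodic.*

**(c)** *If $N\ge2$, then for every $a\in(0,\alpha_0)$ there are $c,C>0$ such that*

$$
c\,|\alpha|\,r^{\frac{1-N}2}\le |u_\alpha(r)|+|u_\alpha'(r)|+|u_\alpha''(r)|\le C\,|\alpha|\,r^{\frac{1-N}2}
\qquad(r\ge1,\ |\alpha|\le a).
$$

*In particular, $U_\alpha$ tends to zero at infinity.*

**(d)** *The map $\alpha\mapsto U_\alpha$ is continuous for uniform convergence of all derivatives of order at most two, on $\mathbb R^N$ if $N\ge2$ and on compact sets if $N=1$. Hence $\{U_\alpha:|\alpha|<\alpha_0\}$ is connected, that is, a continuum.*

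This is Theorem 1.2 of [MMP], with constants that are now locally uniform in $\alpha$. Our formulation makes two points explicit. First, a positive lower bound in (c) requires $\alpha\neq0$, since $u_0\equiv0$. Second, for $N=1$ connectedness must refer to convergence on compact sets. Section 4 shows that it can fail for uniform convergence on all of $\mathbb R$.

## 2. Earlier work and what is new

Gui and Zhou [GZ] studied oscillating radial solutions of thin-film and Allen–Cahn equations. Gui, Luo and Zhou [GLZ] obtained asymptotics under a $C^{1,\sigma}$ hypothesis for solutions that tend to zero. Evéquoz and Weth [EW] proved the upper bound $u=O(r^{(1-N)/2})$ for superlinear nonlinearities. Their assumptions imply $2G(z)\le zg(z)$, which excludes, for example, $g(z)=z-z^3$.

The theorem in the generality above is due to [MMP]. Versions for other operators and geometries appear in [P, AP, CM]. I know of no proof of the full theorem simpler than the original. For $N\geq2$, that proof has five stages:

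1. Sturm comparison gives a first zero.
2. A case analysis and an induction produce interlacing sequences of zeros and extrema.
3. Convergence to zero is proved by contradiction. Translates of $u$ would converge to a periodic one-dimensional solution, and the energy losses would then dominate a harmonic series.
4. The almost sharp bound $O(r^{(1-N)/2+\varepsilon})$ is obtained by reference to [GZ, Lemma 4.2].
5. A Gronwall argument for $\psi=\big((r^{(N-1)/2}u)'\big)^2+2r^{N-1}G(u)$, adapted from [EW], gives the sharp bounds.

**The new proof.** Put $m=N-1$. We use a corrected energy $H$ that satisfies exactly

$$
H'=-\frac mr\,D,
$$

where both $H$ and $D$ are comparable to $u^2+u'^2$ away from the origin. This comparability requires no smallness of $u$. One integration therefore gives decay at some power rate. Any power rate makes $(D/H-1)/r$ integrable, so a second integration of the same identity gives both sharp bounds.

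Stages 2, 3 and 4, including the estimate taken from [GZ], are thus eliminated. Oscillation is a separate three-line argument that works in every dimension. The only background result used is the Picard existence and uniqueness theorem.

**Credit.** Correcting an energy by a multiple of $uu'$ is a classical device. Cabot, Engler and Gadat [CEG] use it to prove convergence of the energy under vanishing damping. Our $r^2H/2$ belongs to the two-parameter family of anchored energies of Attouch, Peypouquet and Redont [APR], which extends those of Su, Boyd and Candès [SBC]. Aujol, Dossal and Rondepierre [ADR] obtain decay rates for the same ODE with convex potentials. Their upper bound $G(u)=O(r^{-m})$ again requires $2G(z)\le zg(z)$ near $0$.

The function $r^mH$ differs from $\psi$ by a lower-order term, so our second integration corresponds to stage 5. The oscillation argument is the classical Riccati form of Sturm comparison. The contribution here is to choose the correction so that one identity carries the whole decay proof, from arbitrary amplitude to the sharp two-sided estimate.

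## 3. Proof

Fix $a\in(0,\alpha_0)$ and let $|\alpha|\le a$. For $|z|>a$, replace $g(z)$ by $g(a)z/a$, and change $G$ accordingly. Step 2 shows that the solutions never enter this range.

The function $g$ is now odd and globally Lipschitz, with a constant $L\ge1$. The quotient $g(z)/z$ extends to a positive continuous function on $[-a,a]$. Hence there is $\kappa>0$ such that

$$
\kappa^2z^2\le zg(z)\le Lz^2,\qquad \kappa^2z^2\le 2G(z)\le Lz^2\qquad(z\in\mathbb R).\tag{1}
$$

Since $g(z)=g'(0)z+O(|z|^{1+\sigma})$, there is also $K$ such that

$$
|2G(z)-zg(z)|\le K|z|^{2+\sigma}\qquad(|z|\le a).\tag{2}
$$

### Step 1. Existence

The radial problem is

$$
u''+\frac mr u'+g(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0.\tag{3}
$$

Its integral form is

$$
u(r)=\alpha-\int_0^r\!\!\int_0^t (s/t)^m\,g(u(s))\,ds\,dt .
$$

Since $(s/t)^m\le1$, the $n$-th iterate of the right-hand side has Lipschitz constant at most $(LR^2)^n/(2n)!$ on $C[0,R]$. Picard iteration therefore gives a unique solution $u=u_\alpha$ on $[0,\infty)$. It depends continuously on $\alpha$, uniformly on bounded intervals.

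For $U(x)=u(r)$ with $r=|x|>0$, we have

$$
\frac{u'}r=-\int_0^1t^m g(u(rt))\,dt,\qquad
\nabla U=\frac{u'}r\,x,\qquad
\nabla^2U=\frac{u'}r\,I+\Big(u''-\frac{u'}r\Big)\frac{xx^{T}}{r^2}.\tag{4}
$$

By (3) and (4), both $u'/r$ and $u''$ tend to $-g(\alpha)/N$ as $r\to0$. Thus $U\in C^2(\mathbb R^N)$ and $-\Delta U=g(U)$. The same formulas show that $\alpha\mapsto U_\alpha$ is continuous into $C^2_{\rm loc}(\mathbb R^N)$.

### Step 2. Proof of (a)

By (3),

$$
\big(u'^2+2G(u)\big)'=-\frac{2m}r\,u'^2\le0,\tag{5}
$$

so $u'^2+2G(u)\le2G(\alpha)$. Since $G$ is even and strictly increasing on $[0,\infty)$, this gives (a).

In particular $|u|\le|\alpha|\le a$, so $U$ solves the equation with the original $g$. By uniqueness, $u_\alpha$ does not depend on the choice of $a\ge|\alpha|$.

### Step 3. Proof of (b)

Suppose that $u$ has no zero on an interval $J\subset(m/\kappa,\infty)$. On $J$, the function $y=-u'/u$ satisfies

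$$
y'=y^2-\frac mr\,y+\frac{g(u)}u\ \ge\ y^2-\kappa|y|+\kappa^2\ \ge\ \tfrac12(y^2+\kappa^2).
$$

Thus $(\arctan(y/\kappa))'\ge\kappa/2$, so $J$ has length at most $2\pi/\kappa$. The zeros of $u$ are therefore unbounded.

Now let $N=1$ and let $\rho>0$ be a zero. As $g$ is odd, $U(x)$ and $-U(2\rho-x)$ solve the same equation with the same Cauchy data at $\rho$, so they coincide. Since $U$ is even,

$$
U(x+2\rho)=-U(x),\tag{6}
$$

and $U$ has period $4\rho$.

### Step 4. Proof of (c)

Let $m\ge1$. We may assume $\alpha\ne0$. Define

$$
H=u'^2+2G(u)+\frac mr\,uu'+\frac{mN}{2r^2}\,u^2,
\qquad
D=u'^2+ug(u)+\frac N{r^2}\,u^2 .
$$

Using (3) and $m+1=N$, we compute

$$
\Big(\frac mr\,uu'\Big)'=\frac mr\big(u'^2-ug(u)\big)-\frac{mN}{r^2}\,uu',
\qquad
\Big(\frac{mN}{2r^2}\,u^2\Big)'=\frac{mN}{r^2}\,uu'-\frac{mN}{r^3}\,u^2 .
$$

When we add these to (5), the mixed terms cancel:

$$
\boxed{\,H'=-\frac mr\,D\,}\tag{7}
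$$

We work on $[r_0,\infty)$, where $r_0=1/(2L)<1$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $g$, $N$ and $a$. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

Put $E=u^2+u'^2$. By (a) and (1) we have $|u'|\le L|\alpha|$. Hence $|\alpha|/2\le|u(r_0)|\le|\alpha|$, and $E(r_0)\asymp\alpha^2$. By uniqueness for the Cauchy problem at positive radii, $E$ never vanishes.

Completing a square gives

$$
H=\frac12u'^2+2G(u)+\frac12\Big(u'+\frac mr u\Big)^2+\frac m{2r^2}u^2 .
$$

Therefore (1) yields

$$
H\asymp E\asymp D,\tag{8}
$$

and (2) yields

$$
|H-D|=\Big|\,2G(u)-ug(u)+\frac mr\,uu'+\frac{(m-2)N}{2r^2}\,u^2\Big|
\lesssim\Big(|u|^\sigma+\frac1r\Big)H .\tag{9}
$$

*First integration.* By (7) and (8), we have $(\log H)'\le-2\delta/r$ for some $\delta=\delta(g,N,a)>0$. Since $H(r_0)\lesssim1$, it follows that

$$
|u|\lesssim H^{1/2}\lesssim r^{-\delta}.
$$

*Second integration.* By (7), (9) and this bound,

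$$
\big|\big(\log(r^mH)\big)'\big|=\frac mr\,\frac{|H-D|}{H}\lesssim r^{-1-\sigma\delta}+r^{-2}.
$$

The right-hand side is integrable on $[r_0,\infty)$. Hence $r^mH(r)\asymp H(r_0)\asymp\alpha^2$, which by (8) means

$$
|u|+|u'|\asymp|\alpha|\,r^{-m/2}.
$$

Finally, (3) gives $|u''|\le L|u|+m|u'|$ for $r\ge1$. This proves (c).

### Step 5. Proof of (d)

Step 1 gives continuity in $C^2$ on every ball, which settles $N=1$. For $N\ge2$, (c) and (4) give

$$
|U_\alpha|+|\nabla U_\alpha|+|\nabla^2U_\alpha|\lesssim R^{-m/2}
\qquad(|x|\ge R\ge1,\ |\alpha|\le a).
$$

Thus, for $|\alpha|<a$ and every $R\ge1$,

$$
\limsup_{\beta\to\alpha}\|U_\beta-U_\alpha\|_{C^2(\mathbb R^N)}\lesssim R^{-m/2}.
$$

Let $R\to\infty$. Since $a<\alpha_0$ was arbitrary, the theorem is proved. $\qquad\blacksquare$

## 4. The topology in dimension one

This section is not needed for the proof. In [MMP], a continuum is defined by "uniform convergence" of the derivatives up to order two. The proof of their Corollary 2.11 specifies convergence on compact sets. For $N\ge2$, part (d) covers both readings. For $N=1$, the global reading is false, so the restriction in (d) is necessary.

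Take $N=1$ and $g(z)=z+z^3$. The even solution with value $\alpha$ at the origin is unique, so there is no freedom in the choice of the family $\{U_\alpha\}$. For $\alpha>0$, conservation of energy shows that the first positive zero of $U_\alpha$ is

$$
\rho_\alpha=\int_0^1\Big(1-t^2+\tfrac12\alpha^2(1-t^4)\Big)^{-1/2}dt .
$$

This is strictly decreasing in $\alpha$.

Let $0<\alpha<\beta$ and put $d=2\rho_\alpha-2\rho_\beta\in(0,2\rho_\alpha)$. Some integer multiple $nd$ lies in $[\rho_\alpha,3\rho_\alpha]$, where $U_\alpha\le0$ by (6). At the point $x=2n\rho_\beta=2n\rho_\alpha-nd$, formula (6) and evenness give

$$
|U_\beta(x)-U_\alpha(x)|=|\beta-U_\alpha(nd)|\ge\beta .
$$

Hence $\|U_1-U_\alpha\|_\infty\ge1$ for all positive $\alpha\ne1$. Evaluation at $0$ gives the same bound for $\alpha\le0$. So $U_1$ is an isolated point of the family for uniform convergence on $\mathbb R$, and the family is not connected in that topology.
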